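\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Round points under powers of Gauss curvature]
{A short proof that surfaces moving by powers of Gauss curvature become round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andrews and Chen that a strictly convex
surface contracting with speed $K^{\alpha/2}$, $1\le\alpha\le2$, shrinks to a round
point. In logarithmic variables their pinching estimate reduces to a one-line
inequality. Smooth convergence then follows from an $L^1$ form of the estimate and
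the fact that the speed is almost monotone in time. The proof includes both
endpoints and assumes no earlier pinching or roundness theorem.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $M$ be a closed surface, and let $X:M\times[0,T)\to\R^3$ be a family of convex
embeddings with
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-K^{\alpha/2}\nu .
\end{equation}
Here $K$ and $\nu$ are the Gauss curvature and outward unit normal of $M_t=X(M,t)$.
Strict convexity will mean that both principal curvatures are positive.

The case $\alpha=2$ is Firey's model of a worn stone \cite{Firey}. The final shape
was shown to be round by Chow \cite{Chow} for $\alpha=1$, by Andrews \cite{Stones}
for $\alpha=2$, and by Andrews and Chen \cite{AC} for the powers in between. A second
route, which works in all dimensions and for more powers, uses an entropy to obtain a
self-similar limit \cite{GN,AGN} and then classifies such limits \cite{BCD,Sar}.
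Ivaki and Milman \cite{IM} have a very short proof of the classification. Within our
range it covers $\alpha=1$ and $\alpha=2$, and the other powers under a centring
hypothesis.

We give a simpler proof of the following result.

\begin{theorem}[Andrews--Chen]\label{main}
Suppose that $1\le\alpha\le2$ and that $X_0:M\to\R^3$ is a smooth, strictly convex
embedding. Then \eqref{flow} has exactly one smooth solution starting at $X_0$, with
a finite maximal time $T$. It stays strictly convex and shrinks to a point $q$. As
$t\to T$, the embeddings
\[
\tilde X=\frac{X-q}{R(t)},\qquad
R(t)=\bigl((1+\alpha)(T-t)\bigr)^{\frac1{1+\alpha}},
\]
converge in $C^\infty(M)$ to an embedding whose image is the unit sphere.
\end{theorem}

As in \cite{AC}, we start from the theorem of Tso and Chow \cite{Tso,Chow}: for every
$\alpha>0$ the solution exists, is unique, smooth and strictly convex, and shrinks to
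a point at the finite time $T$. This says nothing about the limiting shape. The only
other results we quote are standard interior estimates for parabolic equations.

The quantity we estimate is the one found in \cite{AC}. We simplify both the proof of
the estimate and the passage from it to the theorem. In \cite{AC} the sign of the
gradient terms comes from a convexity argument in $\alpha$, with the endpoint
computations taken from \cite{Stones,Nonconcave}. Here the logarithms of the two
principal radii obey a single formula, and the gradient terms factor.

For convergence, \cite{AC} appeals to Andrews and McCoy \cite{AM}, who use Diskant's
inequalities to control the shape and separate arguments to bound the speed above and
below. We replace the first by a compactness argument for a linear equation, and
obtain both speed bounds by integrating one inequality in time. No entropy or
classification of self-similar solutions is needed.

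At $\alpha=1$ the pinching estimate is scale invariant, so the convergence argument
of \cite{AC} does not apply and one needs Chow's roundness theorem. We replace that
theorem by Lemma~\ref{endpoint}, which can be skipped if $\alpha>1$.

\section{PROOF OF THE THEOREM}

Take $q=0$. Let $s(z,t)$ be the support function of $M_t$, and let $g$ and $\nabla$
be the round metric and connection on $S^2$. The inverse Gauss map is
$z\mapsto sz+\nabla s$. Its derivative is the positive definite tensor
$\rr=\nabla^2s+sg$, whose eigenvalues $r_1\ge r_2$ are the principal radii. The flow
becomes
\begin{equation}\label{support}
\partial_ts=-F,\qquad F=(\det\rr)^{-\alpha/2}.
\end{equation}
By the Codazzi equations $\nabla\rr$ is totally symmetric. Hence the cofactor tensor
$(\tr\rr)g-\rr$ is divergence free, and the trace-free part $\rr^\circ$ satisfies
\begin{equation}\label{codazzi}
2\dv\rr^\circ=\nabla\tr\rr=\nabla(\Delta s+2s).
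\end{equation}
Write
\[
r_1=e^{u+w},\quad r_2=e^{u-w},\quad
\tau=\tanh w=\frac{r_1-r_2}{r_1+r_2},\quad
H=\frac1{r_1}+\frac1{r_2},\quad c=\alpha-1 .
\]
Then $F=e^{-\alpha u}$, and the area of $M_t$ is $\int e^{2u}$. Integrals without
limits are over $S^2$ with its round measure. Positive constants $C$ and $\delta$ may
change from line to line, but do not depend on $t$.

Let $\rr^{kl}$ be the inverse of $\rr$. We put
$\langle\xi,\eta\rangle=\rr^{kl}\xi_k\eta_l$ and $\|\xi\|^2=\langle\xi,\xi\rangle$,
and keep $|\xi|$ for the round norm. The operator
\[
\Box=\frac2{\alpha F}\,\partial_t-\rr^{kl}\nabla_k\nabla_l
\]
obeys the chain rule $\Box\varphi(f)=\varphi'\,\Box f-\varphi''\|\nabla f\|^2$.

\subsection{The pinching estimate}
Away from umbilic points $r_1$ and $r_2$ are smooth. There we write $u_i$ and $w_i$
for derivatives along orthonormal eigenvectors $e_1,e_2$ of $\rr$.

\begin{lemma}\label{evolution}
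Away from umbilic points,
\begin{align}
\Box u&=-\frac H\alpha-\alpha\|\nabla u\|^2,\label{boxu}\\
\Box w&=-\frac c\alpha\,\tau H-\alpha\frac{u_1^2}{r_1}+\alpha\frac{u_2^2}{r_2}
-\frac N\tau,\label{boxw}
\end{align}
where $N=(u_1-w_1)^2/r_1+(u_2+w_2)^2/r_2$.
\end{lemma}

\begin{proof}
Fix $\{i,j\}=\{1,2\}$; these two indices are not summed. From
$\partial_t\rr=-\nabla^2F-Fg$ and $2u=\log\det\rr$ we get
\[
\frac2{\alpha F}\,\partial_t\rr_{ii}
=-\frac2\alpha-2\alpha u_i^2+\sum_k\frac{\nabla_i\nabla_i\rr_{kk}}{r_k}
-\sum_{k,l}\frac{(\nabla_i\rr_{kl})^2}{r_kr_l}.
\]
The Codazzi and Ricci identities give
$\nabla_i\nabla_i\rr_{kk}=\nabla_k\nabla_k\rr_{ii}+r_k-r_i$. Set
$x=\nabla_j\log r_i$ and $y=\nabla_i\log r_j$, so that $\nabla_i\rr_{ij}=r_ix$ and
$\nabla_j\rr_{ij}=r_jy$. Then
\[
(\Box\rr)_{ii}=\frac{2c}\alpha-Hr_i-2\alpha u_i^2
-(\nabla_i\log r_i)^2-y^2-\frac{2r_i}{r_j}x^2 .
\]
A simple eigenvalue has second derivatives
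$\nabla_k\nabla_kr_i=\nabla_k\nabla_k\rr_{ii}+2(\nabla_k\rr_{ij})^2/(r_i-r_j)$, so
\[
\Box r_i=(\Box\rr)_{ii}-\frac{2(r_ix^2+r_jy^2)}{r_i-r_j}.
\]
Divide by $r_i$ and add $\|\nabla\log r_i\|^2=(\nabla_i\log r_i)^2/r_i+x^2/r_j$ to
obtain
\[
\Box\log r_i=\frac{2c}{\alpha r_i}-H-2\alpha\frac{u_i^2}{r_i}
-\frac{r_i+r_j}{r_i-r_j}\left(\frac{x^2}{r_j}+\frac{y^2}{r_i}\right).
\]
The last bracket equals $N$ for either choice of $i$. Now take half the sum and half
the difference of the two equations, using $1/r_2-1/r_1=\tau H$.
\end{proof}

\begin{theorem}\label{pinching}
The function $G=\frac12F(r_1-r_2)=e^{-cu}\sinh w$ never exceeds its initial maximum.
\end{theorem}

\begin{proof}
The function $G$ is continuous. Where it is positive it is smooth, and
\[
\tau^2\,\Box\log G=\tau\,\Box w+(1-\tau^2)\|\nabla w\|^2-c\tau^2\,\Box u .
\]
Insert \eqref{boxu} and \eqref{boxw}; the terms containing $H$ cancel. At a spatial
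critical point of $G$ we have $\nabla w=c\tau\nabla u$, and therefore
\[
\tau^2\,\Box\log G=-P(-\tau)\frac{u_1^2}{r_1}-P(\tau)\frac{u_2^2}{r_2},
\]
where
\begin{equation}\label{factor}
\begin{split}
P(x)&=(1+cx)^2-\alpha x(1+cx)-c^2x^2(1-x^2)\\
&=(1-x)\bigl(1+cx-c^2x^2(1+x)\bigr).
\end{split}
\end{equation}
For $0\le c\le1$ and $|x|\le1$,
\[
1+cx\ \ge\ c(1+x)\ \ge\ c^2x^2(1+x).
\]
Thus $\Box\log G\le0$ at such a point.

Let $\varepsilon>0$ and $t_1<T$. If $e^{-\varepsilon t}G$ attained a positive maximum
over $S^2\times[0,t_1]$ at a positive time, we would have $\nabla G=0$ and
$\Box\log G>0$ there, a contradiction. Letting $\varepsilon\to0$ proves the claim.
\end{proof}

For $\alpha>1$ this bound improves under rescaling. For $\alpha=1$ we gain a power of
the scale by integrating \eqref{boxw}. Absorbing the reaction term by a Poincar\'e
inequality is an idea of Huisken \cite{Huisken}, whose method Chow \cite{Chow} adapted
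to this flow. One integral bound is enough here, so no iteration follows.

\begin{lemma}\label{endpoint}
If $\alpha=1$ and $p$ is a large even integer, then $\int e^{-u}w^p$ is
non-increasing in time.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $p\ge4$. By Theorem~\ref{pinching}, $w$ is
bounded. So $r_1$ and $r_2$ are comparable to $e^u$, and where $w>0$ we have
$1-\tau\ge\delta$ and $1\le w/\tau\le C$. The function $w^2$ is smooth, being a smooth
function of $\cosh w=\frac12e^{-u}\tr\rr$. Hence $f=e^{-u}w^p$ is smooth, and
$\nabla f$ and $\Box f$ vanish at umbilic points. Integrals with $w$ in a denominator
are taken over $\{w>0\}$.

Since $e^{2u}\rr^{kl}$ is divergence free, integration by parts and \eqref{boxu} give
\begin{align*}
2\frac d{dt}\int f&=\int e^{-u}\bigl(\Box f+3\langle\nabla u,\nabla f\rangle\bigr)\\
&=\int e^{-u}f\,\bigl(H-3\|\nabla u\|^2\bigr)\\
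&\quad+p\int\frac{e^{-u}f}{w^2}
\bigl(w\,\Box w-(p-1)\|\nabla w\|^2+5w\langle\nabla u,\nabla w\rangle\bigr).
\end{align*}
By \eqref{boxw},
\[
\tau\,\Box w\le\tau\|\nabla u\|^2-N
\le-(1-\tau)\|\nabla u\|^2+2\|\nabla u\|\,\|\nabla w\| .
\]
With $\psi=e^{-3u}w^p$, $a=|\nabla u|$ and $b=|\nabla w|$, it follows that
\begin{equation}\label{energy}
2\frac d{dt}\int f\le C\int\psi
+\int\frac{\psi}{w^2}\bigl(-\delta p\,a^2+Cp\,ab-\delta p^2b^2\bigr).
\end{equation}

To estimate $\int\psi$, consider the connection form $\omega=g(\nabla e_1,e_2)$ of a
positively oriented eigenframe. It is unchanged when both vectors change sign, so it
is defined on all of $\{w>0\}$, and $-d\omega$ is the area form of $S^2$.
Differentiating $\rr(e_1,e_2)=0$ gives $\omega(e_k)=\nabla_k\rr_{12}/(r_1-r_2)$. By the
Codazzi equations the numerators are $\nabla_2r_1$ and $\nabla_1r_2$, so
$|\omega|\le C(a+b)/w$. Apply Stokes' theorem to $(\psi-\varepsilon)_+\,\omega$, which
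has compact support in $\{w>0\}$, and let $\varepsilon\to0$:
\[
\int\psi\le\int_{\{w>0\}}|\nabla\psi|\,|\omega|
\le C\int\frac\psi{w^2}(a+pb)(a+b).
\]
The right side of \eqref{energy} is therefore at most
\[
\int\frac\psi{w^2}\bigl(-(\delta p-C)a^2+Cp\,ab-(\delta p^2-Cp)b^2\bigr),
\]
and this quadratic form in $(a,b)$ is negative definite for large $p$.
\end{proof}

\begin{corollary}\label{integral}
Let $D=D(t)$ be the diameter of $M_t$. There is $\gamma>0$ such that
\[
\int(r_1-r_2)\le CD^{1+\gamma}.
\]
\end{corollary}

\begin{proof}
The area $\int e^{2u}$ is at most $4\pi D^2$, so H\"older's inequality gives
$\int e^{ku}\le4\pi D^k$ for $0\le k\le2$. If $\alpha>1$, Theorem~\ref{pinching} says
that $r_1-r_2\le Ce^{\alpha u}$, and we take $\gamma=\alpha-1$. If $\alpha=1$, then
$r_1-r_2\le Cwe^u$, and Lemma~\ref{endpoint} gives
\[
\int we^u\le\Bigl(\int e^{-u}w^p\Bigr)^{\frac1p}
\Bigl(\int e^{\frac{p+1}{p-1}u}\Bigr)^{\frac{p-1}p}\le CD^{1+\frac1p}.\qedhere
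\]
\end{proof}

\subsection{Convergence}
As in \cite{AM}, we identify the limiting shape before bounding the rescaled
curvature. Note that $R(t)$ is the radius of the spherical solution that vanishes at
time $T$.

\begin{lemma}\label{round}
As $t\to T$, $s/R\to1$ uniformly on $S^2$.
\end{lemma}

\begin{proof}
Since $M_t$ encloses the origin, $|s|\le D$ and $|\nabla s|\le D$. So the functions
$s/D$ are precompact in $C^0(S^2)$. Let $h$ be any of their limits as $t\to T$. By
Corollary~\ref{integral}, $\rr^\circ/D\to0$ in $L^1$. Thus \eqref{codazzi} shows that
the distribution $\Delta h+2h$ is constant, and so $h$ is a constant plus a linear
function. The constant is $\frac12$, because $\max_z(h(z)+h(-z))=1$.

Hence for $0<\varepsilon<\frac12$ and all $t$ near $T$, the surface $M_t$ lies between
two spheres of radii $(1\pm\varepsilon)D/2$ with a common centre $x_t$. Let them move
by \eqref{flow} and apply the comparison principle. The inner sphere cannot survive
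beyond time $T$, and the outer one cannot vanish earlier, so
\[
(1-\varepsilon)D/2\le R\le(1+\varepsilon)D/2 .
\]
The closed outer ball still contains the origin at time $T$, so
\[
|x_t|^{1+\alpha}\le\bigl((1+\varepsilon)D/2\bigr)^{1+\alpha}-R^{1+\alpha}
\le C\varepsilon R^{1+\alpha}.
\]
Since $|s-D/2-x_t\cdot z|\le\varepsilon D/2$, the lemma follows.
\end{proof}

The next lemma rests on a weak form of the Harnack inequality of Chow
\cite{ChowHarnack}, which we prove in the Gauss parametrization, following Andrews
\cite{Harnack}. Harnack inequalities have been used to bound the speed before, for
example in \cite{Hamilton,Stones,GN,LWZZ}.

\begin{lemma}\label{speed}
For $t$ near $T$ we have $C^{-1}\le R^\alpha F\le C$.
\end{lemma}

\begin{proof}
Put $L\varphi=\frac\alpha2F\,\rr^{kl}(\nabla_k\nabla_l\varphi+\varphi g_{kl})$.
Differentiate $F$ twice in time, using \eqref{support}. Since $(\det\rr)^{-\alpha/2}$
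is a convex function of $\rr$, we get
\[
\partial_tF=LF,\qquad\partial_t(\partial_tF)\ge L(\partial_tF).
\]
Choose $C_0>0$ with $\partial_tF+C_0F\ge0$ at $t=0$. The maximum principle preserves
this inequality. So, with $\Lambda=e^{C_0T}$, we have $F(z,t)\le\Lambda F(z,t')$
whenever $t\le t'<T$. Integrating \eqref{support} over $[t_0,t]$ and over $[t,T)$ now
gives
\[
\frac{s(z,t_0)-s(z,t)}{\Lambda\,(t-t_0)}\le F(z,t)\le\frac{\Lambda\,s(z,t)}{T-t}
\qquad(0\le t_0<t<T).
\]
For $t$ near $T$ choose $t_0$ with $R(t_0)=2R(t)$. By Lemma~\ref{round}, both
$s(z,t)$ and $s(z,t_0)-s(z,t)$ equal $(1+o(1))R(t)$. Both $T-t$ and $t-t_0$ are fixed
multiples of $R(t)^{1+\alpha}$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{speed}, $e^u$ is comparable to $R$ near time $T$. Then
$\sinh w=Ge^{cu}$ is bounded by Theorem~\ref{pinching}, so both principal radii are
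comparable to $R$. In the time $\theta=-\log R$, the rescaled quantities
$\tilde s=s/R$, $\tilde\rr=\rr/R$ and $\tilde F=(\det\tilde\rr)^{-\alpha/2}$ satisfy
\begin{equation}\label{rescaled}
\partial_\theta\tilde s=\tilde s-\tilde F,\qquad|\tilde s|\le C,\qquad
C^{-1}g\le\tilde\rr\le Cg .
\end{equation}
This equation is uniformly parabolic and concave in $\nabla^2\tilde s$. By Krylov's
interior estimate \cite{Krylov} and the Schauder estimates
\cite[Chapters IV and XIV]{Lieberman}, a smooth solution of \eqref{rescaled} on
$S^2\times[\theta-1,\theta]$ is bounded in $C^k(S^2)$ at time $\theta$ in terms of
$C$, $\alpha$ and $k$ alone. With Lemma~\ref{round}, this gives $\tilde s\to1$ in
$C^\infty(S^2)$.

It remains to return to the parametrization \eqref{flow}. Differentiating
$X=(sz+\nabla s)\circ\nu$ in time gives $-F\nu=-F\nu-\nabla F+\rr(\partial_t\nu)$,
that is,
\[
\partial_\theta\nu=V\circ\nu,\qquad V=\tilde\rr^{-1}\nabla\tilde F .
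\]
By Corollary~\ref{integral}, $\int|\tilde\rr^\circ|\le Ce^{-\gamma\theta}$.
Interpolation with the uniform derivative bounds shows that $\tilde\rr^\circ$ decays
exponentially in every $C^k$ norm. By \eqref{codazzi} so does $\nabla\tilde\rr$, and
hence so does $V$. Gronwall's inequality now shows that the diffeomorphisms
$\nu(\cdot,\theta):M\to S^2$ converge in $C^\infty$, with Jacobians bounded away from
zero. Their limit $\nu_T$ is a covering of $S^2$, and so a diffeomorphism. Finally,
$\tilde X=(\tilde sz+\nabla\tilde s)\circ\nu\to\nu_T$ in $C^\infty(M)$.
\end{proof}

\section{REMARKS AND EXTENSIONS}

\begin{remark}
Formula \eqref{factor} explains the polynomials recorded in \cite[Remark 3.2]{AC}. Up
to sign and a monomial factor, they are $(r_1+r_2)^3$ times the second factor of
$P(\pm\tau)$. That factor equals $2-\alpha$ at $x=-1$, which is why the argument stops
at $\alpha=2$. It is also concave in $c$, and equals $\frac14(1-x)(4+2x+x^2)$ at
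$c=-\frac12$. This recovers the observation in \cite{AC} that Theorem~\ref{pinching}
holds for $\frac12\le\alpha\le2$.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{speed} uses neither the dimension nor the range of $\alpha$.
For contraction by any positive power of the Gauss curvature, it turns uniform
convergence of the rescaled support function to $1$ into upper and lower bounds for
the rescaled speed. The pinching computation is specific to surfaces, and we do not
recover the more general theorem of \cite{AGN,BCD}.
\end{remark}

\end{document}
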